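# Multiscale Comparison of Many Trend Curves at the Threshold of Exact Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which of $n$ time trends differ and where, for arbitrarily large $n$. We show that any clustering algorithm can be turned into a test for this problem: rerun it on shuffled data with a little added noise, and report its partition if all reruns agree. The familywise error rate is controlled in finite samples for arbitrary trends. No group structure or separation is assumed, and the number of reruns per algorithm depends on neither the number nor the length of the series. As a consequence, all false pairwise hypotheses can be rejected at the same signal strength at which the groups can be recovered. For Lipschitz trends we find the minimax rate, which is polynomially faster than that of any test comparing the series two at a time. When the reruns disagree, their disagreement gives a confidence bound on the number of misplaced series.

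## 1 Introduction

Panels of output, prices or temperatures often contain many series but only a few distinct time trends. Consider the model
$$Y_{it}=m_i(t/T)+\mu_i+\gamma_t+\varepsilon_{it},\qquad 1\le i\le n,\quad 1\le t\le T, \tag{1.1}$$
with unknown trends $m_i$, fixed effects $\mu_i$, common time effects $\gamma_t$ and errors $\varepsilon_{it}$. We would like to say, with a stated confidence, which trends differ and on which time intervals.

Khismatullina and Vogt (2022) address this question with a multiscale test in the spirit of Dümbgen and Spokoiny (2001). It compares the series in pairs and asymptotically controls the familywise error rate (FWER) for fixed $n$. Clustering methods take a different route. They pool information over the whole panel, and they can succeed at much weaker signals (Ndaoud, 2022; Chen and Yang, 2021). But their guarantees assume that well separated groups exist. The same is true of the clustering results in Vogt and Linton (2020) and Khismatullina and Vogt (2022). If separation fails, which the analyst cannot rule out, the reported partition may split series with identical trends.

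One thus has to choose between a guarantee that holds for all trends and a method that uses all the data. The aim of this paper is to show that this choice is unnecessary.

In outline, we proceed as follows. Take a time interval and any clustering algorithm. Run the algorithm $B$ times, each time after shuffling the series and adding Gaussian noise. If all runs agree, report their partition. Doing this for many intervals and resolutions gives the following statement:

> *With probability at least $1-\alpha$, any two series that are separated by any reported partition have different trends on the corresponding interval.* (1.2)

Statement (1.2) holds for all $n$, $T$ and $m_1,\dots,m_n$. For a single algorithm, and added noise as strong as the errors, $B=40$ suffices for $\alpha=0.05$. Our main results are these.

1. The FWER is controlled in finite samples under serial dependence and non-Gaussian errors (Theorem 4.2).
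2. Under Gaussian white noise, and for essentially any class of trends, rejecting all false hypotheses has the same threshold as exact recovery of the groups (Theorem 4.5). For balanced groups, a multiscale version attains the sharp constant without knowing the number of groups (Theorem 4.6).
3. For two groups of Lipschitz trends, the minimax $L^2$ separation is
$$\Big(\frac{\log n}{T}\Big)^{1/2}+\Big(\frac{\log n}{nT^2}\Big)^{1/5}.$$
Every test that decides on a pair from those two series alone needs $T^{-2/5}$ (Theorem 4.7). The gain is polynomial when $n$ grows like a power of $T$. We can therefore reject hypotheses about pairs whose own data carry essentially no evidence.
4. With high probability, the number of misplaced series is at most twice the number on which the reruns disagree (Theorem 5.2).

Rerunning a clustering on perturbed data is an old diagnostic; see Kerr and Churchill (2001) and the survey by von Luxburg (2010). To our knowledge, it has not been shown to control the FWER. Existing inference for clusters has other targets. Dzemski and Okui (2024) construct confidence sets for group membership within a latent group model. Gao, Bien and Witten (2024) and Akgun and Okui (2025) do not need separation, but they test averages or coefficients of estimated groups. Meilă and Zhang (2021) certify that a clustering is close to the optimum of a loss function.

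The proof combines isoperimetry with the smoothing inequality used for adversarial robustness by Cohen, Rosenfeld and Kolter (2019). Its closest mathematical precedent is due to Mossel et al. (2006), who showed that noisy copies of a balanced binary function rarely all agree. Summing error bounds over candidate outputs is in the spirit of stability selection (Meinshausen and Bühlmann, 2010). Our contribution is that the isoperimetric bound can be summed over all partitions at no cost, and that exchangeability makes it apply to every incorrect split.

Section 2 sets out the model, Section 3 constructs the test, and Section 4 gives its properties. Section 5 treats clustering. Proofs are in the Appendix.

## 2 The model framework

### 2.1 Notation

We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\|\cdot\|_{\rm op}$ for the operator norm. $Z$ is a standard normal variable, $\Phi$ is its distribution function, and $\bar\Phi=1-\Phi$. For an open set $A$, let
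$$A^{-r}=\{x:\operatorname{dist}(x,A^c)>r\}.$$
A partition of $\{1,\dots,n\}$ *separates* $i$ and $j$ if they lie in different blocks. A *singleton* is a block with one element.

### 2.2 Model

We observe $Y=(Y_{it})$ from (1.1). The trends are arbitrary deterministic functions. The effects $\mu_i$ and $\gamma_t$ are arbitrary random variables that may depend on the errors. In particular, $\gamma_t$ may have a unit root.

Because of $\mu_i$, trend differences are identified only up to constants. For an interval $I\subseteq\{1,\dots,T\}$ we therefore test
$$H_0^{[i,j]}(I):\quad m_i(t/T)-m_j(t/T)\ \text{ is constant over } t\in I.$$
If this hypothesis is false, the two trends differ on $I$ however they are normalised. The true hypotheses define a partition $\mathcal G(I)$ of the series into groups. We write $\mathcal G$ for $\mathcal G(\{1,\dots,T\})$. No structure is imposed on these partitions.

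### 2.3 Assumptions

Let $\varepsilon$ be the $n\times T$ array of errors.

**(C1)** The law of $\varepsilon$ is invariant under permutations of its rows.

**(C2)** There is a non-increasing function $\psi:[0,\infty)\to[0,1]$ with $\psi(r)\to0$ as $r\to\infty$ such that
$$\mathbb P(\varepsilon\in A^{-r})\le\psi(r)\,\mathbb P(\varepsilon\in A)$$
for all $r>0$ and all open $A$ with $\mathbb P(\varepsilon\in A)\le1/2$.

Two standard conditions give a function $\psi$ that is free of $n$ and $T$.

**Lemma 2.1.**

*(a) Suppose $\varepsilon=F(\eta)$, where $\eta$ is a finite or countable family of independent standard normal variables and $\|F(\eta+h)-F(\eta)\|\le\kappa\|h\|$ for all square summable $h$. Then (C2) holds with $\psi(r)=2\bar\Phi(r/\kappa)$.*

*(b) Suppose $\operatorname{Var}g(\varepsilon)\le\kappa^2\,\mathbb E|\nabla g|^2(\varepsilon)$ for all bounded Lipschitz $g$, where $|\nabla g|$ is the local Lipschitz constant. Then (C2) holds with $\psi(r)=2^{-\lfloor r/(\sqrt2\kappa)\rfloor}$.*

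Part (a) covers every Gaussian array whose covariance has eigenvalues at most $\kappa^2$. By Young's inequality, it also covers the nonlinear and non-stationary processes
$$\varepsilon_{it}=g_t(\eta_{it},\eta_{i,t-1},\dots),\qquad |g_t(x)-g_t(x')|\le\sum_sL_s|x_s-x_s'|,$$
with $\kappa=\sum_sL_s$. Part (b) covers independent linear processes with summable coefficients and i.i.d. log-concave innovations.

**Remark 2.2.** These conditions are not nested with those of Khismatullina and Vogt (2022). We allow any $n$, non-stationarity and exchangeable cross-sectional dependence. They allow polynomial tails, unequal error laws and series-specific covariates, which we omit. Theorem 4.1 and Proposition 5.3 do not use (C1).

## 3 The multiscale test

### 3.1 Preliminary steps

A *clustering algorithm on $I$* is any measurable, possibly randomised, map from $n\times|I|$ matrices to partitions. Fix $\tau>0$. A *rerun* consists of three steps.

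1. Restrict $Y$ to $I$ and add independent $N(0,\tau^2)$ noise to each entry.
2. Centre the rows and the columns. This removes $\mu_i$ and $\gamma_t$.
3. Permute the rows uniformly at random, apply the algorithm, and undo the permutation.

Different reruns use independent randomness. The error bound for $B$ reruns will be
$$p(B)=2^{1-B}+\int_{1/2}^1Bu^{B-1}\,\psi\big(\tau\Phi^{-1}(u)\big)\,du, \tag{3.1}$$
which tends to zero as $B\to\infty$. In case (a) of Lemma 2.1, with $\lambda=\tau/\kappa$, it becomes
$$p(B)=2^{-B}+\mathbb E\big[\Phi(|Z|/\lambda)^B\big]. \tag{3.2}$$
For $\lambda=1$ this is at most $2^{-B}+2/(B+1)$, so that $p(40)<0.05$.

### 3.2 The test procedure

Fix a library of algorithms indexed by $a$. Algorithm $a$ works on an interval $I_a$ and has a weight $\omega_a>0$, with $\sum_a\omega_a\le1$. Let $B_a$ be the smallest $B$ with $p(B)\le\alpha\omega_a$.

(i) Call algorithm $a$ *certified* if $B_a$ reruns all return the same partition and this partition has at most one singleton.

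(ii) For each certified $a$, reject $H_0^{[i,j]}(I_a)$ for all pairs that its partition separates.

The restriction on singletons is needed, since an algorithm that always returns $n$ singletons is perfectly stable.

### 3.3 Implementation of the test in practice

Our default library is multiscale. Take any family of intervals $I$ with weights $v_I$ that sum to at most one. For each $I$, let the resolution $D$ range over $|I|$ and the powers of two between $2$ and $|I|$. Split $I$ into $D$ consecutive bins whose lengths differ by at most one. Let $\Pi_{I,D}$ be the orthogonal projection onto the mean-zero vectors that are supported on $I$ and constant on each bin.

For $2\le K\le n$, algorithm $(I,D,K)$ applies the semidefinite relaxation of $K$-means (Peng and Wei, 2007) to the projected series. If the solution does not represent a partition, it returns a single block. Its weight is
$$\omega_{(I,D,K)}=\frac{v_I}{K(K-1)(1+\log_2T)}.$$

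The errors enter the procedure only through an upper bound on $\kappa$. For Gaussian errors, the data supply such a bound whatever the serial covariance.

**Proposition 3.1.** *Let the rows of $\varepsilon$ be i.i.d. $N(0,\Sigma)$ with $\Sigma$ arbitrary. Suppose an algorithm uses the series only through $\Pi=\Pi_{I,D}$, so that we may take $\kappa^2=\|\Pi\Sigma\Pi\|_{\rm op}$. Let $R$ contain the residuals of $Y\Pi$ from the block means of any data-dependent partition with at most $K<n$ blocks. For $\delta\in(0,1)$, put*
$$\hat\kappa^2=e\,(K^n/\delta)^{2/(n-K)}\,\frac{\|R\|_{\rm op}^2}{n-K}.$$
*Then $\mathbb P(\hat\kappa<\kappa)\le\delta$. Computing $B$ from $\hat\kappa$ raises the error bound for this algorithm by at most $\delta$.*

If the partition is correct, $K$ and $\delta$ are fixed and $D\le n$, then $\hat\kappa=O_p(\kappa)$. No consistent estimate of a long-run variance is required.

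## 4 Theoretical properties of the multiscale test

The basic fact is that, up to probability $p(B)$, the reruns can agree on only one partition.

**Theorem 4.1.** *Let (C2) hold, and fix an algorithm on $I$. There is a non-random partition $\pi^*$ such that, for every $B\ge1$,*
$$\mathbb P(B\text{ reruns all return the same partition, and it is not }\pi^*)\le p(B).$$
*If (C1) also holds, then either $\pi^*$ has at least two singletons, or it separates no pair for which $H_0^{[i,j]}(I)$ is true.*

**Theorem 4.2.** *Let (C1) and (C2) hold. For all $n$, $T$, all trends and every library, the probability of rejecting at least one true hypothesis is at most $\alpha$.*

This proves (1.2). The weights account for the number of algorithms. There is no correction for the $\binom n2$ pairs or for the number of possible partitions.

**Remark 4.3.** Bound (3.2) is sharp up to the term $2^{-B}$. Take $n=4$, $T=2$ and i.i.d. $N(0,\kappa^2)$ errors. Let the four trend increments be $-L,0,0,L$. Let the algorithm split the two smallest observed increments from the two largest. As $L\to\infty$, a false rejection occurs when all reruns put series 2 and 3 in the same order. The probability of this tends to
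$$\mathbb E\big[\Phi(Z/\lambda)^B+\Phi(-Z/\lambda)^B\big]\ge\mathbb E\big[\Phi(|Z|/\lambda)^B\big].$$

We now turn to power. A test has *complete power* $P$ on $I$ if it rejects all false hypotheses $H_0^{[i,j]}(I)$ simultaneously with probability $P$. A union bound over the reruns gives the following.

**Proposition 4.4.** *Suppose $\mathcal G(I_a)$ has at most one singleton, and a single rerun of algorithm $a$ returns $\mathcal G(I_a)$ with probability at least $1-\delta_a$. Then the complete power on $I_a$ is at least $1-B_a\delta_a$.*

For the rest of this section, the errors are i.i.d. $N(0,\sigma^2)$ with $\sigma$ known, and $\tau=\lambda\sigma$. Let $\mathcal M$ be any class of trend configurations that is closed under relabelling and in which $\mathcal G$ has at most one singleton. We compare two quantities, with worst cases taken over $\mathcal M$ and over the effects $\mu_i,\gamma_t$.

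- $\mathsf R(\mathcal M,\sigma)$ is the best worst-case probability of estimating $\mathcal G$ exactly. The estimator may rely on the trends being in $\mathcal M$.
- $\mathsf C(\mathcal M,\sigma)$ is the best worst-case complete power on $\{1,\dots,T\}$. The test must have FWER at most $\alpha$ for *all* trends, including those outside $\mathcal M$.

**Theorem 4.5.** *For every $\lambda>0$ there is an integer $B$, depending only on $\alpha$ and $\lambda$, such that for all $n$, $T$, $\sigma$ and $\mathcal M$,*
$$1-B\Big\{1-\mathsf R\big(\mathcal M,\sigma\sqrt{1+\lambda^2}\big)\Big\}\ \le\ \mathsf C(\mathcal M,\sigma)\ \le\ \mathsf R(\mathcal M,\sigma)+\alpha .$$

Since $\lambda$ is arbitrary, every sharp threshold for exact recovery is also the sharp threshold for valid testing. The lower bound calls the estimator only $B$ times, so it preserves polynomial running time.

The next two results concern the default library. We let $n\to\infty$ with $T\ge16$, and choose $\lambda\to0$ slowly enough that, for the interval considered,
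$$\log(1/v_I)+\log\log T=o(\lambda^2\log n). \tag{4.1}$$
Fix $N\ge2$. Call $N$ groups *balanced* if their sizes are $(1\pm C_0\sqrt{N\log n/n})\,n/N$, where $C_0$ is a sufficiently large constant. Identify the group trends $f_\ell$ with vectors in $\mathbb R^T$, and define
$$\bar\Delta^2(d)=4\sigma^2\bigg(1+\sqrt{1+\frac{Nd}{n\log n}}\bigg)\log n .$$

**Theorem 4.6.** *Fix $\eta\in(0,1)$.*

*(i) Suppose $\mathcal G(I)$ consists of $N$ balanced groups and, for some resolution $D$,*
$$\min_{\ell\ne\ell'}\|\Pi_{I,D}(f_\ell-f_{\ell'})\|^2\ge(1+\eta)\,\bar\Delta^2(D-1).$$
*Then the complete power of the default test on $I$ tends to one.*

*(ii) Let $\mathcal M$ contain all configurations of $N$ balanced groups whose centred trends have squared distances at least $(1-\eta)\bar\Delta^2(T-1)$. Then $\mathsf C(\mathcal M,\sigma)\le\alpha+o(1)$.*

Part (i) with $I=\{1,\dots,T\}$ and $D=T$ matches part (ii). The test knows neither $N$ nor $D$.

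For smooth trends, a coarser resolution does better. Let $\sigma=1$, let $n$ be even, and let $I=\{1,\dots,T\}$. Write $\mathcal L(\rho)$ for the configurations with two groups of size $n/2$ whose trends are 1-Lipschitz and satisfy
$$\min_{c\in\mathbb R}\ \frac1T\sum_{t=1}^T\big\{f_1(t/T)-f_2(t/T)-c\big\}^2\ge\rho^2 .$$

**Theorem 4.7.** *Let $\log n=o(T)$ and*
$$\rho^*=\Big(\frac{\log n}{T}\Big)^{1/2}+\Big(\frac{\log n}{nT^2}\Big)^{1/5}.$$

*(i) There is an absolute constant $C$ such that the complete power of the default test tends to one uniformly on $\mathcal L(C\rho^*)$.*

*(ii) If $\rho=o(\rho^*)$, then $\mathsf C(\mathcal L(\rho),1)\le\alpha+o(1)$.*

*(iii) If $\rho=o(T^{-2/5})$, then any level-$\alpha$ test of $H_0^{[i,j]}(I)$ that uses only series $i$ and $j$ has worst-case power at most $\alpha+o(1)$ over the configurations in $\mathcal L(\rho)$ that separate $i$ and $j$.*

Part (iii) applies to the pairwise multiscale test with known variance, however it is calibrated. For $n=T$, the separation needed falls from at least $T^{-2/5}$ to $\sqrt{\log T/T}$.

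These gains rely on groups being present. If most trends are distinct, a pairwise test may be more powerful. The two approaches can be combined by splitting $\alpha$.

## 5 Clustering

Let $\widehat{\mathcal G}$ be the common refinement of all certified partitions, or a single block if there are none. Let $\widehat N$ and $N$ be the numbers of blocks of $\widehat{\mathcal G}$ and $\mathcal G$.

**Proposition 5.1.** *Let (C1) and (C2) hold. With probability at least $1-\alpha$, each group of $\mathcal G$ lies within one block of $\widehat{\mathcal G}$, and in particular $\widehat N\le N$.*

*Suppose further that the algorithms in a set $\mathcal A$ satisfy the conditions of Proposition 4.4, and that the partitions $\mathcal G(I_a)$, $a\in\mathcal A$, have common refinement $\mathcal G$. Then*
$$\mathbb P(\widehat{\mathcal G}=\mathcal G)\ge1-\alpha-\sum_{a\in\mathcal A}B_a\delta_a .$$

The first statement needs no separation. It is one-sided by necessity, since finite data cannot confirm that two trends are exactly equal.

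In applications, a few borderline series may prevent unanimity. The reruns are still informative in this case. Fix an algorithm on $I$, with reruns $\pi_1,\dots,\pi_B$. For a partition $\pi$, define the number of misplaced series as
$$e(\pi)=\sum_{G\in\mathcal G(I)}\Big(|G|-\max_{C\in\pi}|G\cap C|\Big).$$
This is the smallest number of series whose removal leaves no true group split.

Call a set $S$ of series *admissible* if all reruns induce the same partition on its complement, and each block of that partition has more than $\max(|S|,1)$ elements. Admissibility can be checked from the data.

**Theorem 5.2.** *Let (C1) and (C2) hold. With probability at least $1-32\,p(B)$,*
$$e(\pi_b)\le2|S|\qquad\text{for all } b \text{ and all admissible } S.$$

The bound adapts to the algorithm's actual accuracy. Suppose $\pi_b$ agrees with $\mathcal G(I)$ outside a set $W_b$, and all groups have more than $\max(2\sum_b|W_b|,1)$ members. Then $\bigcup_bW_b$ is admissible. The resulting bound is at most $2B$ times the average number of errors made by a rerun.

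Finally, a certified partition may be treated as if it had been fixed in advance.

**Proposition 5.3.** *Let (C2) hold. For each partition $\pi$, let $F_\pi$ be an event of probability at most $\alpha'$. Then the probability that $B$ reruns agree on some $\pi$ and that $F_\pi$ occurs is at most $p(B)+\alpha'$.*

We note two uses. First, (C1) can be dropped if we report a certified partition only when every separated pair is also rejected by its own level-$\alpha'$ test. These tests need no multiplicity correction. For a fixed $\pi$ that splits a group, a false report requires one specific true hypothesis to be rejected.

Second, we can locate differences between group averages. Assume the setting of Lemma 2.1(a), with centred errors. Let $\mathcal W$ be a finite set of unit vectors with zero sum, such as localised kernel contrasts. For a certified partition with $K$ blocks, compare blocks $C$ and $C'$ through
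$$\frac{|\langle w,\bar Y_C-\bar Y_{C'}\rangle|}{(|C|^{-1}+|C'|^{-1})^{1/2}}>\kappa\sqrt{2\log(K^2|\mathcal W|/\alpha')},\qquad w\in\mathcal W,$$
where $\bar Y_C$ is the average series in $C$. By Gaussian concentration and Proposition 5.3, the FWER for these contrasts of average trends is at most $p(B)+\alpha'$. For a fixed number of balanced blocks, the noise level is smaller by a factor of order $\sqrt n$ than for a single pair.

## A Appendix

### Auxiliary results

**Proof of Lemma 2.1.** (a) Let $E=F^{-1}(A^{-r})$. The Lipschitz condition gives $E+h\subseteq F^{-1}(A)$ whenever $\|h\|\le r/\kappa$. By the Gaussian isoperimetric inequality (Sudakov and Tsirelson, 1974; Borell, 1975),
$$\mathbb P(\varepsilon\in A^{-r})\le\Phi(x-r/\kappa),\qquad x=\Phi^{-1}\big(\mathbb P(\varepsilon\in A)\big)\le0 .$$
Since $\Phi$ is log-concave, $\Phi(x-r/\kappa)/\Phi(x)$ increases in $x$. At $x=0$ it equals $2\bar\Phi(r/\kappa)$.

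(b) We follow Gromov and Milman (1983). Let $s=\sqrt2\kappa$ and $\zeta>0$. Write $P=\mathbb P(\varepsilon\in A)$ and $Q=\mathbb P(\varepsilon\in A^{-(s+\zeta)})$, and put
$$g(x)=\min\big\{(\operatorname{dist}(x,A^c)-\zeta)_+/s,\ 1\big\}.$$
As $g$ vanishes outside $A$ and $P\le1/2$, we have $\operatorname{Var}g\ge\mathbb Eg^2/2\ge Q/2$. Also $\kappa^2\,\mathbb E|\nabla g|^2\le(P-Q)/2$. Hence $Q\le P/2$. Now let $\zeta\downarrow0$ and iterate, using $A^{-(r+s)}\subseteq(A^{-r})^{-s}$. ∎

**Lemma A.1.** *Let (C2) hold, and let $z=M+\varepsilon$ with $M$ non-random. Let $f(y)=\mathbb E\,g(y+\tau\xi)$, where $g$ is measurable with values in $[0,1]$ and $\xi$ is a standard Gaussian array. Put $J=p(B)-2^{1-B}$. If $\mathbb P(f(z)>1/2)\le1/2$, then*
$$\mathbb Ef(z)^B\le2^{1-B}\,\mathbb Ef(z)+J\,\mathbb P\big(f(z)>1/2\big).$$

*Proof.* The function $f$ is continuous, so $A=\{f>1/2\}$ is open. The Neyman–Pearson lemma for two Gaussian shifts gives
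$$f(y+h)\ge\Phi\big(\Phi^{-1}(f(y))-\|h\|/\tau\big).$$
For $u\in(1/2,1)$, it follows that $\{f>u\}\subseteq A^{-\tau\Phi^{-1}(u)}$. Applying (C2) to $A-M$ yields
$$\mathbb P(f(z)>u)\le\psi\big(\tau\Phi^{-1}(u)\big)\,\mathbb P(z\in A).$$
Now take expectations in
$$f^B=\min(f,1/2)^B+\int_{1/2}^1Bu^{B-1}1\{f>u\}\,du,$$
and use $\min(f,1/2)^B\le2^{1-B}f$. ∎

**Lemma A.2.** *If $p$ is given by (3.2) and $\beta\in(0,1)$, then $p(B)\le\beta$ for some*
$$B\le1+7\log(3/\beta)\,(3/\beta)^{2/\lambda^2}.$$

*Proof.* Let $s^2=2\log(3/\beta)$ and $B=\lceil\log(3/\beta)/\bar\Phi(s/\lambda)\rceil$. Then
$$p(B)\le2^{-B}+\mathbb P(|Z|>s)+\Phi(s/\lambda)^B,$$
and each term is at most $\beta/3$. For $x\ge0$ we have $1/\bar\Phi(x)\le\sqrt{2\pi}\,e^{(x+1)^2/2}\le7e^{x^2}$. This gives the bound on $B$. ∎

We also use the following form of Theorems 2.1 and 2.3 of Chen and Yang (2021).

**Proposition A.3.** *Fix $N\ge2$ and $\eta\in(0,1)$. Observe $n$ independent vectors in $\mathbb R^d$, with $N$ balanced groups of means and $N(0,\sigma^2\mathrm{Id})$ noise. The dimension $d$ may depend on $n$.*

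*(a) If the squared distances between the means are at least $(1+\eta)\bar\Delta^2(d)$, the semidefinite relaxation of $N$-means returns the true partition with probability $1-O(n^{-\delta})$. Here $\delta>0$ depends only on $N$ and $\eta$.*

*(b) Over the class with squared distances at least $(1-\eta)\bar\Delta^2(d)$, the best worst-case probability of exact recovery tends to zero.*

Part (a) is their Theorem 2.1 with its two free parameters chosen small. Its remainder $R_n$ is $o(1+d/(n\log n))$ for balanced groups.

### Proof of Theorem 4.1

*Step 1.* Let row $i$ of $M$ be the trend $m_i$, centred over $I$ and set to zero outside $I$. Put $z=M+\varepsilon$. After centring rows and columns, $Y$ and $z$ coincide on $I$. Given the data, the reruns are therefore independent, and each equals $\pi$ with probability
$$f_\pi(z),\qquad f_\pi(y)=\mathbb E\,g_\pi(y+\tau\xi).$$
Here $g_\pi(y)$ is the probability that centring, shuffling and clustering $y$ returns $\pi$.

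We have $\sum_\pi f_\pi=1$. Because the shuffle is uniform, for every permutation $\varsigma$ of the series,
$$f_{\varsigma\pi}(\varsigma y)=f_\pi(y). \tag{A.1}$$

*Step 2.* The sets $A_\pi=\{f_\pi>1/2\}$ are disjoint. Hence at most one partition has $\mathbb P(z\in A_\pi)>1/2$. Call it $\pi^*$. If there is none, let $\pi^*$ be the partition with one block.

Lemma A.1 applies to every $\pi\ne\pi^*$. The probability in the theorem is thus
$$\sum_{\pi\ne\pi^*}\mathbb Ef_\pi(z)^B\le2^{1-B}\sum_\pi\mathbb Ef_\pi(z)+J\sum_\pi\mathbb P(z\in A_\pi)\le2^{1-B}+J=p(B).$$

*Step 3.* Assume (C1). Let $\pi$ have at most one singleton, and suppose it separates a pair for which $H_0^{[i,j]}(I)$ is true. Let $\varsigma$ exchange $i$ and $j$.

Rows $i$ and $j$ of $M$ are equal, so $\varsigma z$ has the same law as $z$. By (A.1),
$$\mathbb P(z\in A_\pi)=\mathbb P(z\in A_{\varsigma\pi}).$$
One of the two series, say $i$, shares its block with a third series $l$. In $\varsigma\pi$, the series $i$ and $l$ are separated, so $\varsigma\pi\ne\pi$. The two events above are then disjoint, and each has probability at most $1/2$. Since $\pi$ also has more than one block, $\pi\ne\pi^*$. ∎

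### Proof of Theorem 4.2

A false rejection by algorithm $a$ requires agreement on a partition that has at most one singleton and splits a group of $\mathcal G(I_a)$. By Theorem 4.1, this partition is not $\pi^*$. The probability is therefore at most $p(B_a)\le\alpha\omega_a$. Sum over $a$. ∎

### Proof of Proposition 3.1

The reruns depend on the errors only through $\varepsilon\Pi$. This array satisfies (C1) and Lemma 2.1(a) with the stated $\kappa$. Assume $\kappa>0$, and let $v$ be a leading unit eigenvector of $\Pi\Sigma\Pi$.

For a fixed partition with at most $K$ blocks, the residuals are free of $\mu_i$ and $\gamma_t$. The variable $\|Rv\|^2/\kappa^2$ is non-central chi-square with at least $k=n-K$ degrees of freedom. For $c\in(0,1)$, the Chernoff bound gives
$$\mathbb P\big(\|Rv\|^2\le ck\kappa^2\big)\le\mathbb P(\chi^2_k\le ck)\le(ec)^{k/2}.$$
Take $c=e^{-1}(\delta K^{-n})^{2/k}$ and sum over at most $K^n$ partitions. Since $\|R\|_{\rm op}\ge\|Rv\|$, we obtain $\mathbb P(\hat\kappa<\kappa)\le\delta$.

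Finally, (3.2) increases in $\kappa$. On $\{\hat\kappa\ge\kappa\}$, agreement of the reruns prescribed by $\hat\kappa$ implies agreement of the initial reruns prescribed by $\kappa$. ∎

### Proof of Theorem 4.5

For the lower bound, take a library consisting of one estimator that is nearly optimal at noise level $\sigma\sqrt{1+\lambda^2}$. In a rerun, it receives a panel of the form (1.1) at that noise level. The trends of this panel lie in $\mathcal M$, because $\mathcal M$ is closed under relabelling. Apply Theorem 4.2 and Proposition 4.4, with $B$ determined by (3.2).

For the upper bound, take any valid test. Estimate $\mathcal G$ by the connected components of the graph of non-rejected pairs. This estimate is correct whenever all false hypotheses and no true hypothesis are rejected. ∎

### Proof of Theorem 4.6

(i) Consider algorithm $(I,D,N)$. The semidefinite programme is unchanged if a common vector is added to all series, so column centring has no effect on it. A rerun therefore amounts to clustering a Gaussian mixture in dimension $D-1$ with noise variance $\sigma^2(1+\lambda^2)$.

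Since $\lambda\to0$, Proposition A.3(a) applies with $\eta/2$ for large $n$. The rerun fails with probability $O(n^{-\delta})$. By Lemma A.2 and (4.1), the number of reruns is $n^{o(1)}$. Proposition 4.4 completes the argument.

(ii) Set $\mu_i=\gamma_t=0$, and identify centred trends with vectors in $\mathbb R^{T-1}$. Proposition A.3(b) gives $\mathsf R(\mathcal M,\sigma)\to0$. Apply the upper bound in Theorem 4.5. ∎

### Proof of Theorem 4.7

(i) Let $\rho=C\rho^*$, which tends to zero. For large $n$ there is a resolution $D$ with $4/\rho\le D\le8/\rho$. The difference $f_1-f_2$ is 2-Lipschitz, so it lies within $2/D$ of its bin averages. Hence
$$\|\Pi_{I,D}(f_1-f_2)\|^2\ge T(\rho^2-4/D^2)\ge\tfrac34T\rho^2 .$$
By the definition of $\rho^*$,
$$T\rho^2\ge C^2\log n\qquad\text{and}\qquad T\rho^2\ge C^{5/2}\sqrt{D\log n/(8n)}.$$
For a large absolute constant $C$, the condition of Theorem 4.6(i) holds with $\eta=1/2$. The bounds in its proof are uniform over the class.

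*A prior for (ii) and (iii).* Set $\mu_i=\gamma_t=0$. Increasing $\rho$ shrinks the class, so we may assume $\rho\ge1/T$. Let $L=\lceil2\pi\rho T\rceil$ and $D=\lfloor T/L\rfloor$.

Place $D$ consecutive copies $\varphi_1,\dots,\varphi_D$ of the wave
$$t\mapsto\frac{L}{2\pi T}\sin\frac{2\pi t}{L},\qquad 1\le t\le L,$$
on the time axis. They are orthogonal, have zero sum, and have squared norm $b^2=L^3/(8\pi^2T^2)$.

Let $f=\sum_ks_k\varphi_k$ with independent uniform signs $s_k$, and give the two groups the trends $\pm f$. These trends are 1-Lipschitz in rescaled time. Since $DL\ge T/2$,
$$\|2f\|^2/T\ge\big(L/(2\pi T)\big)^2\ge\rho^2 .$$
The configuration therefore lies in $\mathcal L(\rho)$. Moreover,
$$Db^2\asymp T\rho^2,\qquad Db^4\asymp T^2\rho^5. \tag{A.2}$$

(ii) Let $x^0\in\{\pm1\}^n$ assign the first $n/2$ series to the first group. For $1\le r\le n/2$, let $x^r$ exchange the labels of series $r$ and $r+n/2$. For large $n$ these vectors define distinct partitions, and $\langle x^r,x^0\rangle=n-4$. Let $P_r$ be the law of the data with labels $x^r$, averaged over the signs.

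The coefficient vectors $X\in\mathbb R^n$ along the $D$ normalised waves are independent. The remaining coordinates do not depend on the labels. Under $P_r$, each $X$ has density
$$e^{-nb^2/2}\cosh\big(b\langle x^r,X\rangle\big)$$
relative to the standard normal law. With $H(y)=\mathbb E\log\cosh(y+b\sqrt n\,Z)$, it follows that
$$\mathrm{KL}(P_r\,\|\,P_0)=D\big\{H(nb^2)-H((n-4)b^2)\big\}.$$
The function $H$ is even, with $|H'|\le1$ and $0\le H''\le1$. So $H'(y)\le\min(y,1)$ for $y\ge0$. By (A.2),
$$\mathrm{KL}(P_r\,\|\,P_0)\le4\min(nDb^4,\,Db^2)\lesssim\min(nT^2\rho^5,\,T\rho^2)=o(\log n).$$
Fano's inequality over the $n/2$ partitions gives $\mathsf R(\mathcal L(\rho),1)\to0$. Apply Theorem 4.5.

(iii) Give series $i$ and $j$ the trends $f$ and $-f$. Consider the likelihood ratio of these two series, averaged over the signs, relative to zero trends. Its second moment under the null is
$$\cosh(2b^2)^D\le\exp(2Db^4),$$
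which tends to one by (A.2). The two laws thus converge to each other in total variation, and the average power is at most $\alpha+o(1)$. ∎

### Proof of Proposition 5.1

Two series in the same group of $\mathcal G$ satisfy $H_0^{[i,j]}(I)$ for every $I$. By Theorem 4.2, with probability at least $1-\alpha$ no certified partition separates any such pair. If in addition each $a\in\mathcal A$ is certified with partition $\mathcal G(I_a)$, then $\widehat{\mathcal G}$ also refines $\mathcal G$. A union bound gives the second claim. ∎

### Proof of Theorem 5.2

*Step 1.* Consider triples $c=(i,j,l)$ of distinct series in which $i$ and $j$ belong to the same group $G\in\mathcal G(I)$. Let $E_c$ be the set of partitions that put $l$ together with $i$ but not with $j$.

Exchanging $i$ and $j$ maps $E_c$ to a disjoint set. As in Step 3 of the proof of Theorem 4.1, it follows that
$$\mathbb P\Big(\sum_{\pi\in E_c}f_\pi(z)>1/2\Big)\le1/2 .$$
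Lemma A.1 therefore applies to $f=\sum_{\pi\in E}f_\pi$ for every $E\subseteq E_c$. Since $\mathbb P(f>1/2)\le2\,\mathbb Ef$, we obtain
$$\mathbb P(\pi_1,\dots,\pi_B\in E)\le2p(B)\,\mathbb P(\pi_1\in E). \tag{A.3}$$

*Step 2.* Define
$$V(\pi)=\sum_G\frac{\#\{(i,j)\in G^2:\pi\text{ separates } i,j\}}{|G|}=\sum_G\Big(|G|-\frac1{|G|}\sum_{C\in\pi}|G\cap C|^2\Big).$$
Keeping only the largest term of the inner sum shows that $V(\pi)\le2e(\pi)$.

Let $C_\pi(i)$ be the block containing $i$. Put
$$\nu_c(\pi)=\frac{1}{V(\pi)\,|G|\,(|C_\pi(i)|-1)}\quad\text{if }\pi\in E_c,$$
and $\nu_c(\pi)=0$ otherwise. Summing first over $l$ shows that $\sum_c\nu_c(\pi)\le1$.

Apply (A.3) to the level sets $\{\nu_c>s\}$, integrate over $s>0$, and sum over $c$. This gives
$$\mathbb E\,\Gamma\le2p(B),\qquad\text{where }\ \Gamma=\sum_c\min_b\nu_c(\pi_b). \tag{A.4}$$

*Step 3.* Let $S$ be admissible, with $U=|S|$. Let $\pi^\circ$ be the common partition of its complement. For each group $G$, write
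$$G^\circ=G\setminus S,\qquad u_G=|G\cap S|,\qquad e_G=|G^\circ|-\max_{C\in\pi^\circ}|G^\circ\cap C|,$$
and put $e^\circ=\sum_Ge_G$. Then $e(\pi_b)\le e^\circ+U$ for every $b$.

Suppose that $e(\pi_b)>2U$ for some $b$. Then $e^\circ>U$. For $i\notin S$ and every $b$, admissibility gives
$$|C_{\pi_b}(i)|-1\le|C_{\pi^\circ}(i)|-1+U\le2\big(|C_{\pi^\circ}(i)|-1\big).$$
Also $V(\pi_b)\le2(e^\circ+U)$.

Take an ordered pair $i,j\in G^\circ$ that $\pi^\circ$ separates, and sum over $l\in C_{\pi^\circ}(i)\setminus\{i\}$. By the two bounds above, this pair contributes at least $1/\{4|G|(e^\circ+U)\}$ to $\Gamma$.

There are at least $|G^\circ|\,e_G$ such pairs. For $e_G>0$ we also have $|G^\circ|/|G|\ge e_G/(e_G+u_G)$. By the Cauchy–Schwarz inequality,
$$\Gamma\ge\frac1{4(e^\circ+U)}\sum_{G:\,e_G>0}\frac{e_G^2}{e_G+u_G}\ge\frac14\Big(\frac{e^\circ}{e^\circ+U}\Big)^2>\frac1{16}.$$
The variable $\Gamma$ does not depend on $S$. By (A.4) and Markov's inequality, $\mathbb P(\Gamma>1/16)\le32p(B)$. ∎

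### Proof of Proposition 5.3

The event in question is contained in the union of $F_{\pi^*}$ and the event bounded in Theorem 4.1. Since $\pi^*$ is non-random, $\mathbb P(F_{\pi^*})\le\alpha'$. ∎

## References

Akgun, O. and Okui, R. (2025). Robust inference methods for latent group panel models under possible group non-separation. arXiv:2511.18550.

Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Invent. Math.* 30.

Chen, X. and Yang, Y. (2021). Cutoff for exact recovery of Gaussian mixture models. *IEEE Trans. Inform. Theory* 67. arXiv:2001.01194.

Cohen, J., Rosenfeld, E. and Kolter, J. Z. (2019). Certified adversarial robustness via randomized smoothing. *ICML*.

Dümbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. *Ann. Statist.* 29.

Dzemski, A. and Okui, R. (2024). Confidence set for group membership. *Quant. Econ.* 15.

Gao, L. L., Bien, J. and Witten, D. (2024). Selective inference for hierarchical clustering. *J. Amer. Statist. Assoc.* 119.

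Gromov, M. and Milman, V. D. (1983). A topological application of the isoperimetric inequality. *Amer. J. Math.* 105.

Kerr, M. K. and Churchill, G. A. (2001). Bootstrapping cluster analysis: assessing the reliability of conclusions from microarray experiments. *Proc. Natl. Acad. Sci. USA* 98.

Khismatullina, M. and Vogt, M. (2022). Multiscale comparison of nonparametric trend curves. arXiv:2209.10841.

Meilă, M. and Zhang, H. (2021). Distribution free optimality intervals for clustering. arXiv:2107.14442.

Meinshausen, N. and Bühlmann, P. (2010). Stability selection. *J. R. Stat. Soc. B* 72.

Mossel, E., O'Donnell, R., Regev, O., Steif, J. E. and Sudakov, B. (2006). Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami–Beckner inequality. *Israel J. Math.* 154.

Ndaoud, M. (2022). Sharp optimal recovery in the two component Gaussian mixture model. *Ann. Statist.* 50.

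Peng, J. and Wei, Y. (2007). Approximating K-means-type clustering via semidefinite programming. *SIAM J. Optim.* 18.

Sudakov, V. N. and Tsirelson, B. S. (1974). Extremal properties of half-spaces for spherically invariant measures. *Zap. Nauchn. Sem. LOMI* 41.

Vogt, M. and Linton, O. (2020). Multiscale clustering of nonparametric regression curves. *J. Econometrics* 216.

von Luxburg, U. (2010). Clustering stability: an overview. *Found. Trends Mach. Learn.* 2.
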